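\documentclass[onecolumn,amsmath,amssymb,pra]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\tf}{t_{\mathrm f}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\qv}{\mathbf q}
\newcommand{\Rv}{\mathbf R}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Real-time nonlinear density response at arbitrary amplitude\\ from a single imaginary-time correlation function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The imaginary-time correlation functions (ITCFs) sampled in a path integral Monte Carlo (PIMC) simulation of an unperturbed system determine its static nonlinear density response. We extend this connection to time-dependent perturbations of arbitrary amplitude. The density at a real time $\tf$ is the limit of an explicit integral over one equilibrium ITCF of one variable, whose estimator is a density multiplied by a pure phase. For data of accuracy $\delta$, the worst-case error is of order $\beta W\sinh(\pi\tf/\beta)/\ln(1/\delta)$, where $W$ is the total variation of the perturbation. We prove that, as $\delta\to0$, no procedure based on ITCFs of any order can improve on this by more than a universal factor. For smoothly switched pulses, the number of samples is quasi-polynomial in the inverse accuracy and, at fixed order and apart from the fermion sign, in the particle number. Finally, we determine the optimal stability exponent for the analytic continuation of ITCFs with any number of arguments. This yields an explicit inversion formula for the triple dynamic structure factor at finite resolution.
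\end{abstract}

\maketitle

\section{Introduction}

Path integral Monte Carlo (PIMC) simulations~\cite{Ceperley} provide quasi-exact equilibrium properties of quantum liquids and of warm dense matter. They also sample imaginary-time correlation functions (ITCFs), which describe how the system reacts to perturbations that were never applied in the simulation. Dornheim, Moldabekov, and Vorberger~\cite{DMV} showed that this is true beyond linear order. For a static potential $2A\cos(\qv\cdot\mathbf r)$, the leading response at the $l$th harmonic is
\begin{equation}\label{eq:static}
\langle\tilde n(l\qv)\rangle^{(l)}=\frac{(-A)^l}{l!}\int_{[0,\beta]^l}d^l\tau\;F^{(l)}(\qv,\tau_1,\dots,\tau_l),
\qquad
F^{(l)}=\Big\langle\tilde n(l\qv,0)\prod_{j=1}^l\tilde n(-\qv,\tau_j)\Big\rangle ,
\end{equation}
with $\tilde n(\qv)=\sum_pe^{-i\qv\cdot\mathbf r_p}$ and $\beta$ the inverse temperature. (Our sign convention is that the potential is added to the Hamiltonian.) They established the cases $l=2,3$ and proposed the reconstruction of the triple dynamic structure factor as a future task.

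The static theory has since advanced considerably. The ideal response at the $l$th harmonic is known for every $l$~\cite{Tolias}, and equations of motion for the interacting response functions have been derived~\cite{Vorberger}. Recently, Svensson \emph{et al.}~\cite{Svensson} obtained the static response at finite amplitude by reweighting the paths of the unperturbed system.

The dynamic problem is less well understood. Causal response functions of every order are analytic continuations of Matsubara functions~\cite{Evans,Kugler,Ge,Sinha}. These identities hold order by order, involve $l$ complex frequencies at order $l$, and presuppose exact input. Explicit reconstruction schemes are available for two-point functions~\cite{Cuniberti,Burnier,HLT}, and the conditioning of continuation in one variable is classical~\cite{Trefethen}. Patella and Tantalo~\cite{Patella} have derived approximation formulas with several imaginary times for scattering amplitudes in the vacuum. Nonequilibrium quantities have also been continued from modified imaginary-time problems, for quenches~\cite{Calabrese} and for steady-state transport~\cite{Han}. To our knowledge, none of these approaches gives the real-time response of a thermal system to a finite pulse from unperturbed paths with a controlled error, and the best attainable error has not been determined.

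The present work provides both. We fold the two branches of the Keldysh contour~\cite{Keldysh} into the imaginary-time circle while keeping the coupling to the pulse imaginary. The resulting ITCF is bounded independently of the amplitude. We then identify a curve of branch lengths along which the entire nonlinear problem becomes a continuation in one variable. All results are analytical; no simulations are reported.

In Sec.~\ref{sec:theory}, we specify the model and construct the new ITCF. Sec.~\ref{sec:results} contains the reconstruction formula (\ref{sec:main}), its expansion in harmonics (\ref{sec:harm}), its optimality (\ref{sec:opt}), the case of smooth pulses (\ref{sec:smooth}), and higher-order dynamic structure factors (\ref{sec:dsf}). Sec.~\ref{sec:summary} gives a summary and outlook. The proofs are collected in the appendices.

\section{Theory}\label{sec:theory}

\subsection{Uniform electron gas and time-dependent perturbations}

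We use Hartree atomic units. Our reference system is the uniform electron gas (UEG) of $N$ electrons in a periodic cell, with a Hamiltonian $H_0$ that consists of the kinetic energy and the Ewald interaction. The proofs only require that $H_0$ is self-adjoint with $\Tr e^{-\tau H_0}<\infty$ for all $\tau>0$. We write $Z=\Tr e^{-\beta H_0}$ and $\rho=e^{-\beta H_0}/Z$.

The system is in the state $\rho$ at $t=0$ and evolves under $H_0+V(t)$ until $t=\tf$. The perturbation is Hermitian, bounded, and continuously differentiable on $[0,\tf]$. The main example is
\begin{equation}\label{eq:pulse}
V(t)=2Af(t)\sum_{p=1}^N\cos(\qv\cdot\mathbf r_p).
\end{equation}
We measure its size by the total variation in operator norm, including the switching at both ends,
\begin{equation}
W=\|V(0)\|+\|V(\tf)\|+\int_0^{\tf}dt\,\|\dot V(t)\| .
\end{equation}
For example, $W=4N|A|$ for $f=1$. We do not assume that $W$ is small. The quantity of interest is
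\begin{equation}
O(\tf)=\Tr\big[\rho\,U^\dagger OU\big],
\end{equation}
where $U$ is the exact propagator from $0$ to $\tf$ and $\|O\|\le1$. The density response corresponds to $O=\tilde n(\mathbf k)/N$.

\subsection{Path integral Monte Carlo and ITCFs}

For operators $B_j$ with $\|B_j\|\le1$, consider
\begin{equation}\label{eq:F}
\mathcal F(z_0,\dots,z_l)=\frac1Z\Tr\big[e^{-z_0H_0}B_0\cdots e^{-z_lH_0}B_l\big],\qquad \Re z_j\ge0,\quad\sum_jz_j=\beta .
\end{equation}
This function is holomorphic where all $\Re z_j>0$, and it obeys the well-known bound~\cite{Araki}
\begin{equation}\label{eq:holder}
|\mathcal F|\le1 .
\end{equation}
The bound follows from H\"older's inequality for Schatten norms, because $\|e^{-zH_0}\|_{\beta/\Re z}=Z^{\Re z/\beta}$.

For real $z_j$ and functions $B_j$ of the positions, Eq.~(\ref{eq:F}) is an ITCF. It is an average $\langle\dots\rangle$ over paths $\Rv(\tau)$ that are $\beta$-periodic up to a permutation. For fermions, the average includes the sign of the permutation, whose mean we denote by $S_{\rm av}$. Our formulas refer to the limit of many time slices $P$. Any bias due to finite $P$ counts as part of the data error $\delta$.

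\subsection{Driven ITCF}

Let $v(s)=V(\tf-s)$ for $0\le s\le\tf$, and $v(s)=0$ for $s>\tf$. We assign an arbitrary complex duration $z$ with $\Re z\ge0$ to the free evolution, but leave the coupling to the pulse unchanged:
\begin{equation}\label{eq:U}
U(z)=\sum_{l=0}^\infty(-i)^l\!\!\int\limits_{0<s_1<\dots<s_l<\tf}\!\!d^ls\;
e^{-zs_1H_0/\tf}\,v(s_1)\,e^{-z(s_2-s_1)H_0/\tf}\cdots v(s_l)\,e^{-z(\tf-s_l)H_0/\tf}.
\end{equation}
Thus $U(i\tf)=U$. For $\Re z_\pm\ge0$ and $\Re(z_++z_-)<\beta$, we define
\begin{equation}\label{eq:G}
G(z_+,z_-)=\frac1Z\Tr\big[e^{-(\beta-z_+-z_-)H_0}\,U(\bar z_-)^\dagger\,O\,U(z_+)\big].
\end{equation}
This function has three properties, which are verified in Appendix~\ref{app:basic}.

(i) It is continuous, holomorphic in the interior of its domain, and satisfies $|G|\le1$ for every amplitude.

(ii) It contains the real-time response, $G(i\tf,-i\tf)=O(\tf)$.

(iii) If $O$ and $v(s)$ are functions of the positions, then at real arguments it is an average over unperturbed paths,
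\begin{equation}\label{eq:path}
G(\tau_+,\tau_-)=\big\langle O(\Rv(0))\,e^{-i\Phi}\big\rangle,\qquad
\Phi=\int_0^{\tf}ds\,\Big[v\big(s;\Rv(-s\tau_+/\tf)\big)-v\big(s;\Rv(s\tau_-/\tf)\big)\Big].
\end{equation}
The pulse is therefore laid along the path on both sides of the measured slice, with opposite signs. In contrast to static reweighting~\cite{Svensson}, the weight has modulus one and needs no normalization.

\subsection{Reduction to one variable}

The function
\begin{equation}\label{eq:phi}
\varphi(x)=\frac{2\beta}{\pi}\arctan e^x,\qquad\varphi'(x)=\frac{\beta}{\pi\cosh x},
\end{equation}
maps the strip $|\Im x|<\pi/2$ conformally onto $0<\Re z<\beta$. It satisfies $\varphi(x)+\varphi(-x)=\beta$ and $\Re\varphi'>0$. We choose the branch lengths
\begin{equation}\label{eq:curve}
\tau_\pm(x)=\varphi(\pm x-a),\qquad a=-\ln\tanh\frac{\pi\tf}{2\beta}>0,
\end{equation}
and define
\begin{equation}
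\mathcal G(x)=G\big(\tau_+(x),\tau_-(x)\big).
\end{equation}
The remaining thermal interval is $\beta-\tau_+-\tau_-=\int_{-a}^adu\,\varphi'(x+u)$, which has a positive real part. Hence $\mathcal G$ is holomorphic and bounded by one in the whole strip. For real $x$, it is the PIMC average~(\ref{eq:path}). At the boundary point $x=i\pi/2$, we have $\tau_\pm=\pm i\tf$ and thus $\mathcal G(i\pi/2)=O(\tf)$.

\section{Results}\label{sec:results}

\subsection{Density response at arbitrary amplitude}\label{sec:main}

We use Bohman's kernel~\cite{Bohman}, evaluated at a complex argument,
\begin{equation}\label{eq:kernel}
K_\lambda(x)=\lambda\,k\big(\lambda(x-i\pi/2)\big),\qquad k(\xi)=\frac{4\pi\cos^2(\xi/2)}{(\pi^2-\xi^2)^2},
\end{equation}
and introduce the dimensionless parameter
\begin{equation}
\Gamma=\beta W\sinh(\pi\tf/\beta).
\end{equation}

\begin{theorem}\label{th:main}
For every perturbation,
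\begin{equation}\label{eq:main}
O(\tf)=\lim_{\lambda\to\infty}\int_{-\infty}^\infty dx\,K_\lambda(x)\,\mathcal G(x).
\end{equation}
If the data $\mathcal G_\delta$ satisfy $|\mathcal G_\delta(x)-\mathcal G(x)|\le\delta$ for real $x$, then for every $\lambda>0$
\begin{equation}\label{eq:error}
\Big|O(\tf)-\int dx\,K_\lambda(x)\,\mathcal G_\delta(x)\Big|\le\frac{3\Gamma}{\lambda}+\frac{8\pi^2}{a^2\lambda^2}+\delta\,e^{\pi\lambda/2}.
\end{equation}
\end{theorem}

The proof is given in Appendix~\ref{app:main}. The bound contains no unknown constant and no property of $H_0$. It does not rely on a default model, on positivity of a spectral function, or on a truncation in $A$. Once the densities on the time slices are available, $\Phi$ costs $\mathcal O(P)$ operations per value of $x$. One set of paths serves all wave vectors, pulse shapes, amplitudes, and observation times.

The statistical error is controlled in the same way. For one path, $Y=\int dx\,K_\lambda Oe^{-i\Phi}$ satisfies $|Y|\le e^{\pi\lambda/2}$. Consider $M\gg S_{\rm av}^{-2}$ independent paths, and apply Chebyshev's inequality to the sample means of $\mathrm{sgn}$ and of $\mathrm{sgn}\,(Y-\langle Y\rangle)$. At any fixed confidence level, the usual ratio estimator then obeys Eq.~(\ref{eq:error}) with
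\begin{equation}\label{eq:M}
\delta=\mathcal O\big(S_{\rm av}^{-1}M^{-1/2}\big).
\end{equation}

\subsection{Quadratic, cubic, and higher harmonics}\label{sec:harm}

Equation~(\ref{eq:main}) also holds separately in each order of the perturbation, with $\mathcal G$ replaced by $\mathcal G_l=\langle O(-i\Phi)^l\rangle/l!$. For the pulse~(\ref{eq:pulse}), we have $\Phi=A\int_0^\beta d\tau\,w_x(\tau)[\tilde n(\qv,\tau)+\tilde n(-\qv,\tau)]$, where
\begin{equation}
w_x(\tau)=\begin{cases}
-(\tf/\tau_-)\,f\big(\tf[1-\tau/\tau_-]\big),&0<\tau<\tau_-,\\
+(\tf/\tau_+)\,f\big(\tf[1-(\beta-\tau)/\tau_+]\big),&\beta-\tau_+<\tau<\beta,\\
0,&\text{otherwise}.
\end{cases}
\end{equation}
Momentum conservation in the UEG then gives
\begin{equation}\label{eq:dyn}
\langle\tilde n(l\qv)\rangle^{(l)}(\tf)=\frac{(-iA)^l}{l!}\lim_{\lambda\to\infty}\int dx\,K_\lambda(x)\int_{[0,\beta]^l}d^l\tau\;\prod_{j=1}^lw_x(\tau_j)\;F^{(l)}(\qv,\tau_1,\dots,\tau_l).
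\end{equation}
The ITCFs of Eq.~(\ref{eq:static}) thus yield the generation of harmonics in real time. Only the integration weight has changed.

The static results are contained in Theorem~\ref{th:main} as well. If the system is initially in equilibrium with a static potential $V_{\rm s}$, we apply the theorem to $H_0+V_{\rm s}$ and replace $\langle X\rangle$ by $\langle Xe^{-\int d\tau V_{\rm s}}\rangle/\langle e^{-\int d\tau V_{\rm s}}\rangle$. Without a pulse, $\Phi=0$, and we recover the estimator of Ref.~\cite{Svensson}. Its Taylor coefficients give Eq.~(\ref{eq:static}).

\subsection{Optimality}\label{sec:opt}

Equation~(\ref{eq:main}) uses only one curve out of all imaginary-time data, so one may ask whether further ITCFs would help. Fix $\beta$, $\tf$, and $W>0$, and consider all triples $(H_0,V,O)$ with $\|O\|\le1$ and total variation at most $W$. Suppose that a procedure receives $G$ at all real arguments, together with all ITCFs~(\ref{eq:F}) of all orders formed from $O$, $O^\dagger$, and $V(t)/\|V(t)\|$, each with an error of at most $\delta$. It may know the time profile of the pulse, but it has no other information about the system. Let $\mathcal E(\delta)$ be the infimum, over all such procedures, of the worst-case error in $O(\tf)$.

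\begin{theorem}\label{th:opt}
As $\delta\to0$,
\begin{equation}\label{eq:minimax}
\Big(\frac14-o(1)\Big)\frac{\beta W\sinh(\pi\tf/\beta)}{\ln(1/\delta)}\le\mathcal E(\delta)\le\Big(\frac{3\pi}2+o(1)\Big)\frac{\beta W\sinh(\pi\tf/\beta)}{\ln(1/\delta)} .
\end{equation}
The lower bound also holds if only the first-order term of $O(\tf)$ is requested.
\end{theorem}

The upper bound is Eq.~(\ref{eq:error}) with $\lambda=(2/\pi)(\Lambda-2\ln\Lambda)$, where $\Lambda=\ln(1/\delta)$. The lower bound is proved in Appendix~\ref{app:opt}. The dependence of our formula on time, temperature, amplitude, and noise is therefore optimal. Moreover, the worst-case error of the full nonlinear response exceeds that of the linear response by at most the asymptotic factor $6\pi$. The lower bound concerns the whole class of systems, and it does not exclude gains from prior knowledge about the UEG.

\subsection{Smooth pulses}\label{sec:smooth}

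The examples behind Theorem~\ref{th:opt} use a sudden switch-on. Smooth pulses converge much faster. Assume that $v$, including its continuation by zero, is infinitely differentiable on $[0,\infty)$ and satisfies the Gevrey condition
\begin{equation}\label{eq:gevrey}
\|v^{(j)}(s)\|\le v_0\,\Omega^j(j!)^\gamma,\qquad j=0,1,\dots,
\end{equation}
for some $\gamma>1$. An example is $f(t)=e^{-(t_0/t)^p}\cos\omega t$, with $\gamma=1+1/p$. The pulse need not vanish at $\tf$.

\begin{theorem}\label{th:smooth}
For every $\gamma'>\gamma$, the function $k$ in Eq.~(\ref{eq:kernel}) can be replaced by one for which the right-hand side of Eq.~(\ref{eq:error}) becomes
\begin{equation}
C\,e^{Cv_0}\exp\big(-c\lambda^{1/\gamma'}\big)+C\delta\,e^{\pi\lambda/2}.
\end{equation}
For the response of order $l$, reconstructed from $\mathcal G_l$, the factor $e^{Cv_0}$ is replaced by $(Cv_0)^l/l!$. The constants $C,c>0$ depend only on $\beta$, $\tf$, $\Omega$, $\gamma$, and $\gamma'$.
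\end{theorem}

The proof is given in Appendix~\ref{app:smooth}. For Eq.~(\ref{eq:pulse}), $v_0\propto N|A|$. By Eq.~(\ref{eq:M}), an accuracy $\eta<1/2$ is reached with
\begin{equation}\label{eq:cost}
\ln(S_{\rm av}^2M)=\begin{cases}
\mathcal O\big([N|A|+\ln(1/\eta)]^{\gamma'}\big)&\text{for the full response},\\
\mathcal O\big([\ln(N/\eta)]^{\gamma'}\big)&\text{for fixed order $l$ and fixed $A$}.
\end{cases}
\end{equation}
In the second line we used that the path estimator of $\mathcal G_l$ is bounded by $(Cv_0)^l/l!$. Both estimates are uniform in $\qv$ and in the coupling strength. A suitable envelope brings $\gamma'$ arbitrarily close to one.

\subsection{Higher-order dynamic structure factors}\label{sec:dsf}

A reduction to one variable also solves the continuation problem for the general function~(\ref{eq:F}). Fix a nonreal point $z_j=\tau_j+it_j$ with all $\tau_j>0$ and $\sum_jz_j=\beta$. For a nonempty proper subset $J\subset\{0,\dots,l\}$, write $z_J=\tau_J+it_J=\sum_{j\in J}z_j$, and define
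\begin{equation}\label{eq:alpha}
\alpha=\min_J\frac2\pi\arctan\frac{\sin(\pi\tau_J/\beta)}{\sinh(\pi|t_J|/\beta)},\qquad y_*=\frac\pi2(1-\alpha).
\end{equation}
Terms with $t_J=0$ are read as one, so that $0<\alpha<1$.

\begin{theorem}\label{th:multi}
There is a curve $\zeta(x)=(\zeta_0(x),\dots,\zeta_l(x))$ of positive imaginary-time separations, independent of the system, with the following property. If the ITCF data $\mathcal F_\delta$ have errors of at most $\delta<1$, and $\lambda=(2/\pi)\ln(1/\delta)$, then
\begin{equation}\label{eq:carleman}
\Big|\mathcal F(z)-\frac1{2\pi i}\int_{-\infty}^\infty dx\,\frac{e^{i\lambda(x-iy_*)}}{\sinh(x-iy_*)}\,\mathcal F_\delta\big(\zeta(x)\big)\Big|\le C_\alpha\,\delta^\alpha ,
\end{equation}
where $C_\alpha$ depends only on $\alpha$. Conversely, every procedure that receives $\mathcal F_\delta$ at all real arguments has a worst-case error of at least $c\,\delta^\alpha/\sqrt{\ln(1/\delta)}$ for small $\delta$, with $c=c(z,\beta)>0$.
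\end{theorem}

The proof is given in Appendix~\ref{app:multi}. The kernel is of Carleman's type~\cite{Aizenberg}, and the case $l=1$ of the estimate is classical~\cite{Trefethen}. The new content is the curve and the exact exponent for $l\ge2$. An ITCF of any order is exactly as stable as the least stable two-point function obtained by dividing its intervals into two groups.

Now take $l=2$ and $B_j=\tilde n(\mathbf k_j)/N$ with $\sum_j\mathbf k_j=0$. In the eigenbasis of $H_0$,
\begin{equation}
\mathcal F(z)=\int d\omega_1d\omega_2\,S(\omega_1,\omega_2)\,e^{-\omega_1z_1-\omega_2z_2},
\end{equation}
where $\omega_j$ is the energy propagated by $z_j$ minus the energy propagated by $z_0$. Up to normalization and a linear change of frequencies, $S$ is the triple dynamic structure factor of Ref.~\cite{DMV}. Let $\bar S=e^{-\beta(\omega_1+\omega_2)/3}S$ be its thermally symmetrized form. Let $\mathcal R(\omega)=\int d^2t\,\hat{\mathcal R}(t)e^{i\omega\cdot t}$ be a resolution function, with $\hat{\mathcal R}$ integrable and supported in the hexagon $|t_0|,|t_1|,|t_2|\le t_R$, where $t_0=-t_1-t_2$. Then
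\begin{equation}\label{eq:conv}
(\mathcal R*\bar S)(\omega)=\int d^2t\,\hat{\mathcal R}(t)\,e^{i\omega\cdot t}\,\mathcal F\big(\tfrac\beta3+it_0,\tfrac\beta3+it_1,\tfrac\beta3+it_2\big).
\end{equation}

The required curves are elementary. Define $a_R>0$ and $y_*$ by $\varphi(-a_R+iy_*)=\beta/3+it_R$. For the vertex $(t_0,t_1,t_2)=(0,t_R,-t_R)$, take $\zeta_1=\varphi(x-a_R)$, $\zeta_2=\varphi(-x-a_R)$, and $\zeta_0=\beta-\zeta_1-\zeta_2$. The other five vertices follow by permutation. For any other point of the hexagon, take the corresponding convex combination of these six curves. Inserting the integral of Eq.~(\ref{eq:carleman}) into Eq.~(\ref{eq:conv}) yields $\mathcal R*\bar S$ at all frequencies with an error of at most
\begin{equation}
C_\alpha\|\hat{\mathcal R}\|_1\,\delta^\alpha,\qquad\alpha=\frac2\pi\arctan\frac{\sqrt3}{2\sinh(\pi t_R/\beta)} .
\end{equation}
For example, $\alpha\approx1/2$ at $t_R=\beta/4$. Positivity of $S$, which generally fails for three-point functions, is not needed.

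\section{Summary and Outlook}\label{sec:summary}

We have expressed the real-time density response to a pulse of arbitrary amplitude through one ITCF of the unperturbed system. This extends the static relations of Refs.~\cite{DMV,Svensson} to the time domain. It also complements the order-by-order identities of Refs.~\cite{Evans,Kugler,Ge,Sinha} with a nonperturbative formula whose error is explicit and asymptotically optimal up to a universal factor. In addition, we have found the optimal stability exponent for ITCFs of all orders and an inversion formula for the triple dynamic structure factor.

The same results show the limits of the approach. The factor $\sinh(\pi\tf/\beta)$ makes times much longer than $\beta/\pi$ prohibitively expensive in the worst case. At fixed finite amplitude, our cost bound grows at least exponentially with $N$, and the fermion sign problem remains. The accuracy that can be reached for the UEG with realistic statistics has to be established by simulation. Natural first tests are second-harmonic generation by a short smooth pulse, Eq.~(\ref{eq:dyn}), and the broadened triple structure factor, Eq.~(\ref{eq:conv}).

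\appendix

\section{Basic formulas}\label{app:basic}

A shift of $H_0$ leaves $G$ unchanged, so we assume $H_0\ge0$. The series~(\ref{eq:U}) then converges uniformly for $\Re z\ge0$. Its terms and their adjoints are strongly continuous there, and $U(z)$ is holomorphic for $\Re z>0$. The factor $e^{-(\beta-z_+-z_-)H_0}$ is holomorphic in trace norm. This proves the continuity and holomorphy of $G$. Property (ii) follows by substitution. Property (iii) follows by writing each term of the series as a path average and resumming the exponential.

By the product formula, $U(z)$ is the strong limit of products in which $n$ factors $e^{-zH_0/n}$ alternate with the unitaries $e^{-i\tf v(j\tf/n)/n}$. Inserting these products into Eq.~(\ref{eq:G}) gives an expression of the form~(\ref{eq:F}), which is bounded by one. The traces converge because the thermal factor is trace class. Hence $|G|\le1$. Applying Eq.~(\ref{eq:holder}) directly to the series shows that the term of order $l$ is bounded by $(2\int ds\,\|v\|)^l/l!$.

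We also need $G$ at imaginary arguments. Let $X[v]$ be the unitary ordered exponential of $-i\int_0^\infty ds\,e^{-isH_0}v(s)e^{isH_0}$, with larger $s$ standing to the right. For $c>0$, let $v_c(s)=v(s/c)/c$. Rescaling the variables in Eq.~(\ref{eq:U}) gives $U(ic\tf)e^{ic\tf H_0}=X[v_c]$, and hence
\begin{equation}\label{eq:stretch}
G(ic\tf,-ic'\tf)=\Tr\big[\rho\,X[v_{c'}]^\dagger\,O\,X[v_c]\big].
\end{equation}
Duhamel's formula gives $\|X[v_c]-X[v]\|\le\int ds\,\|v_c-v\|$.

To estimate this integral, replace the jump of $v$ at $s=\tf$ by a linear ramp of width $\epsilon$. We have $c\,\partial_cv_c=-[(sv)']_c$, and the rescaling preserves the $L^1$ norm. Furthermore,
\begin{equation}
\int_0^\infty ds\,\|(sv)'\|\le\int_0^{\tf+\epsilon}ds\,\Big[\|v(s)\|+\int_s^\infty ds'\,\|v'(s')\|\Big]\le(\tf+\epsilon)W,
\end{equation}
since $\|v(s)\|\le\|v(0)\|+\int_0^s\|v'\|$. Integrating over $\ln c$ and letting $\epsilon\to0$, we obtain
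\begin{equation}\label{eq:lip}
\big|G(ic\tf,-ic'\tf)-O(\tf)\big|\le W\tf\big(|\ln c|+|\ln c'|\big).
\end{equation}

\section{Proof of Theorem~\ref{th:main}}\label{app:main}

The kernel is a square, $k(\xi)=\pi^{-1}\big[\int_{-1/2}^{1/2}dp\,\cos(\pi p)e^{ip\xi}\big]^2$. It is therefore entire, and nonnegative on the real axis. Plancherel's theorem gives
\begin{equation}\label{eq:kprop}
\int d\xi\,k=1,\qquad\int d\xi\,\xi^2k=\pi^2,\qquad\int d\xi\,|k(\xi-iy)|=2\int_{-1/2}^{1/2}dp\,\cos^2(\pi p)\,e^{2py}\le e^{|y|}.
\end{equation}
Thus $\|K_\lambda\|_1\le e^{\pi\lambda/2}$, which accounts for the last term of Eq.~(\ref{eq:error}).

The bounded holomorphic function $\mathcal G$ has boundary values $g(u)=\mathcal G(u+i\pi/2)$ almost everywhere, with $|g|\le1$. Since $k=\mathcal O(|\xi|^{-4})$ in horizontal strips, we may shift the contour to this boundary:
\begin{equation}\label{eq:shift}
\int dx\,K_\lambda(x)\,\mathcal G(x)=\int du\,\lambda k(\lambda u)\,g(u).
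\end{equation}
For $|u|<a$, Eq.~(\ref{eq:curve}) and the continuity of $G$ give
\begin{equation}\label{eq:g}
g(u)=G\big(ic(u)\tf,-ic(-u)\tf\big),\qquad c(u)=\frac{2\beta}{\pi\tf}\operatorname{artanh}e^{u-a},\qquad c(0)=1 .
\end{equation}
With $r=e^{u-a}$, the logarithmic derivative of $c$ is
\begin{equation}
D(u)=\frac{r}{(1-r^2)\operatorname{artanh}r}=\frac{\sinh[\pi c(u)\tf/\beta]}{\pi c(u)\tf/\beta}.
\end{equation}
The second form shows that $D(u)\le D(0)$ for $u\le0$. Since $r/\operatorname{artanh}r$ decreases, the first form shows that $D(u)/D(0)\le(1-e^{-2a})/(1-e^{-a})\le2$ for $0\le u\le a/2$. Equation~(\ref{eq:lip}) now yields
\begin{equation}
|g(u)-O(\tf)|\le W\tf\int_{-|u|}^{|u|}du'\,D(u')\le\frac3\pi\,\Gamma|u|,\qquad|u|\le a/2 .
\end{equation}
For $|u|>a/2$, we use $|g(u)-O(\tf)|\le2$. By Eq.~(\ref{eq:kprop}), the probability density $\lambda k(\lambda u)$ has a mean modulus of at most $\pi/\lambda$, and its weight on $|u|>a/2$ is at most $4\pi^2/(a\lambda)^2$. This proves Eqs.~(\ref{eq:error}) and (\ref{eq:main}).

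Each $\mathcal G_l$ is also bounded, holomorphic, and continuous at $i\pi/2$. Equation~(\ref{eq:shift}) therefore proves the limit formula order by order. \qed

\section{Proof of the lower bound in Theorem~\ref{th:opt}}\label{app:opt}

We choose units with $\beta=1$. Constants may depend on $\tf$ and $A=W/2$.

\emph{Model systems.} Consider a two-level system with Hamiltonian $\omega\sigma_z/2$. Its correlation function of two operators $\sigma_x$ is
\begin{equation}
\mathcal C_\omega(z)=\frac{e^{-\omega z}+e^{-\omega(1-z)}}{1+e^{-\omega}},\qquad|\mathcal C_\omega(z)|\le1\quad\text{for }0\le\Re z\le1 .
\end{equation}
An ITCF of an odd number of operators $\sigma_x$ vanishes. For an even number, it equals $\mathcal C_\omega(\tau_J)$, where $\tau_J$ is the sum of alternate intervals. Under the constant perturbation $A\sigma_x$, the Rabi formula gives
\begin{equation}
\langle\sigma_x(\tf)\rangle=\varrho(\omega)=-\tanh\frac\omega2\;\frac{2A\omega}{\omega^2+4A^2}\Big[1-\cos\big(\tf\sqrt{\omega^2+4A^2}\big)\Big].
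\end{equation}
This function is bounded and obeys $|\omega\varrho|\le4A$, so it is square integrable.

Let $\mu=\sum_j\mu_j\delta_{\omega_j}$ be a finite sum of real point masses with $\|\mu\|_1\le1$. Take a direct sum of two-level systems with gaps $\omega_j$, and choose energy offsets such that their thermal weights are $|\mu_j|$. On block $j$, set $V=A\sigma_x$ and $O=\operatorname{sgn}(\mu_j)\sigma_x$. Any remaining weight is given to one level on which $V=O=0$. Then
\begin{equation}
O(\tf)=\int d\mu\,\varrho ,
\end{equation}
and each ITCF that is odd in $O$ equals either zero or $\int d\mu\,\mathcal C_\omega(\tau)$ for some $\tau\in[0,1]$. Any integrable density $\mu$ can be approximated by such sums, without increasing $\|\mu\|_1$, so that all these integrals change arbitrarily little. This holds because the integrands are uniformly bounded and equicontinuous in $\omega$.

\emph{Choice of $\mu$.} Let $\Psi$ be holomorphic in $0<\Re z<1$, continuous on the closed strip, and $\mathcal O(|z|^{-2})$, with boundary values in the Sobolev space $H^1(\mathbb R)$. By Cauchy's theorem, $\nu(\omega)=(2\pi i)^{-1}\int dz\,e^{\omega z}\Psi(z)$ is the same on every vertical line. Hence
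\begin{equation}\label{eq:mu}
\mu(\omega)=(1+e^{-\omega})\nu(\omega)=\int\frac{dt}{2\pi}\,e^{i\omega t}\big[\Psi(it)+\Psi(1+it)\big]
\end{equation}
is integrable, and Fourier inversion gives
\begin{equation}\label{eq:muC}
\int d\omega\,\mu(\omega)\,\mathcal C_\omega(z)=\Psi(z)+\Psi(1-z).
\end{equation}

Define
\begin{equation}\label{eq:h}
h(z)=1+\frac{2i}\pi\ln\tan\frac{\pi z}2,\qquad h'(z)=\frac{2i}{\sin\pi z}.
\end{equation}
Then $0\le\Re h\le2$ in the strip, $\Re h=1$ on the real segment, and $\Re h(i\tf)=0$. Put $\Lambda=\ln(1/\delta)$, $b=\Lambda^{-3/4}$, and $\omega_0=\Lambda h'(i\tf)=2\Lambda/\sinh\pi\tf$. We choose
\begin{equation}
\Psi(z)=p(z)\,Q(z)\,e^{-\Lambda[h(z)-h(i\tf)]},\qquad p(z)=\frac{z(1-z)}{i\tf(1-i\tf)},\qquad Q(z)=\Big(1+\frac{z-i\tf}b\Big)^{-4}.
\end{equation}
The zeros of $p$ cancel the poles of $h'$. On the real segment,
\begin{equation}\label{eq:small}
|\Psi(\tau)|\le Cb^4\delta=o(\delta).
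\end{equation}

\emph{Asymptotics of $\mu$.} We compare $\Psi$ with $\Psi_0(z)=Q(z)e^{-\omega_0(z-i\tf)}$. The latter is the Laplace transform of
\begin{equation}
\nu_0(\omega)=e^{i\omega\tf}\,\mathcal P(\omega-\omega_0),\qquad\mathcal P(\xi)=\tfrac16b^4\xi^3e^{-b\xi}\,\Theta(\xi),
\end{equation}
where $\mathcal P$ is a probability density with mean $4/b=o(\omega_0)$.

On the line $z=i(\tf+s)$, write $\Psi=E(s)\Psi_0$. Then $E(0)=1$ and
\begin{equation}
|E'(s)|\le|p'(z)|+\Lambda\big|p(z)[h'(z)-h'(i\tf)]\big|\le C(1+\Lambda|s|)(1+|s|).
\end{equation}
The last step uses that $p\,[h'-h'(i\tf)]$ is smooth on this line, vanishes at $s=0$, and is $\mathcal O(s^2)$ at infinity. Moreover, $|Q'|\le4|Q|/|s|$, and $\|s^jQ\|_2=\mathcal O(b^{j+1/2})$ for $0\le j\le3$. Consequently,
\begin{equation}
\|(E-1)Q\|_{H^1}=\mathcal O\big(b^{1/2}+\Lambda b^{3/2}\big)=\mathcal O(\Lambda^{-1/8}).
\end{equation}
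On the line $z=1+i(\tf+s)$, we have $|Q|,|Q'|\le Cb^4(1+|s|)^{-4}$, so $\|e^{i\omega_0s}\Psi\|_{H^1}=\mathcal O(\Lambda b^4)\to0$.

By Eq.~(\ref{eq:mu}) and Plancherel's theorem, $\Delta=\mu-\nu_0$ satisfies $\int d\omega\,[1+(\omega-\omega_0)^2]\,|\Delta|^2\to0$. The Cauchy--Schwarz inequality gives $\|\Delta\|_1\to0$, and therefore $\|\mu\|_1\to1$. It also gives
\begin{equation}
\omega_0\int d\omega\,|\Delta\varrho|\le4A\|\Delta\|_1+\|\varrho\|_2\,\|(\omega-\omega_0)\Delta\|_2\to0 .
\end{equation}
Uniformly for $\omega\ge\omega_0$, we have $\omega_0\varrho=-2A(\omega_0/\omega)(1-\cos\omega\tf)+o(1)$, and $\omega_0/\omega\to1$ in probability under $\mathcal P(\omega-\omega_0)$. The Fourier transform of $\mathcal P$ is $\mathcal O(b^4)$ at $\tf$ and at $2\tf$. It follows that
\begin{equation}
\omega_0\int d\omega\,\mu\varrho=-2A\int d\omega\,\mathcal P(\omega-\omega_0)\Big(e^{i\omega\tf}-\frac12-\frac12e^{2i\omega\tf}\Big)+o(1)=A+o(1).
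\end{equation}

\emph{Conclusion.} Build the model from $\Re\mu/\|\mu\|_1$, and compare the observables $O$ and $-O$. The ITCFs that are even in $O$ coincide. Those that are odd in $O$ are $o(\delta)$ uniformly, by Eqs.~(\ref{eq:muC}) and (\ref{eq:small}). The Dyson series shows that $|G|\le e^{2A\tf}o(\delta)$ at real arguments. For small $\delta$, the data set in which all odd quantities are zero is thus admissible for both systems. Their responses are
\begin{equation}
\pm(1+o(1))\frac A{\omega_0}=\pm(1+o(1))\frac{\Gamma}{4\Lambda},
\end{equation}
so every procedure errs by at least this amount for one of them. The first-order part of $\varrho$, namely $-2A\tanh(\omega/2)(1-\cos\omega\tf)/\omega$, has all the properties used above. This proves the last assertion of the theorem. \qed

\section{Proof of Theorem~\ref{th:smooth}}\label{app:smooth}

We use two standard facts about the Gevrey classes of index larger than one~\cite{Rodino}. They contain cutoff functions, and they are preserved under composition and multiplication with real-analytic functions.

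Put $\gamma''=1+\gamma'-\gamma>1$. Take a cutoff $\chi$ of Gevrey index $\gamma''$ that is supported in $[-1,1]$ and equals one near zero. Define $k(\xi)=(2\pi)^{-1}\int dp\,\chi(p)e^{ip\xi}$. Then $\int k=1$, all higher moments of $k$ vanish, and integration by parts gives
\begin{equation}\label{eq:mom}
\int d\xi\,|\xi|^m|k(\xi)|\le C^{m+1}(m!)^{\gamma''}.
\end{equation}
Since $k$ has exponential type at most one, the Plancherel--P\'olya inequality~\cite{Boas} gives $\int d\xi\,|k(\xi-iy)|\le e^{|y|}\|k\|_1$. This yields the noise term. Equation~(\ref{eq:shift}) remains valid for the boundary values $g_l$ of $\mathcal G_l$.

The function $c(u)$ is positive and real analytic on $|u|\le a/2$. By Eq.~(\ref{eq:gevrey}), we therefore have $\|\partial_u^jv_{c(\pm u)}(s)\|\le Cv_0\Omega_1^j(j!)^\gamma$ for some $\Omega_1$, and the support in $s$ stays in a fixed interval. By Eqs.~(\ref{eq:stretch}) and (\ref{eq:g}), $g_l(u)$ is a sum of ordered integrals with $l$ such factors, whose total volume is at most $C^l/l!$.

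We differentiate $m$ times with the Leibniz rule. There are at most $2^{m+l}$ decompositions $m=j_1+\dots+j_l$, and each has the weight $m!\prod_i(j_i!)^{\gamma-1}\le(m!)^\gamma$. After enlarging $C$,
\begin{equation}
|g_l^{(m)}(u)|\le b_l\,(2\Omega_1)^m(m!)^\gamma,\qquad b_l=\frac{(Cv_0)^l}{l!},\qquad|u|\le a/2 .
\end{equation}
In addition, $|g_l|\le b_l$ on the whole boundary.

Let $\Pi_m$ be the Taylor polynomial of $g_l$ at zero of degree $m-1$. For a sufficiently large constant $\Omega_2$,
\begin{equation}
|g_l(u)-\Pi_m(u)|\le b_l\,\Omega_2^m(m!)^{\gamma-1}|u|^m\qquad\text{for almost all real }u .
\end{equation}
For $|u|\le a/2$, this is Taylor's theorem. For $|u|>a/2$, we bound $g_l$ and the $m$ terms of $\Pi_m$ separately and use $1<2|u|/a$.

The kernel $\lambda k(\lambda u)$ integrates $\Pi_m$ to $g_l(0)$, which is the exact response of order $l$. By Eq.~(\ref{eq:mom}), the remaining error is at most $Cb_l(C'm^{\gamma'}/\lambda)^m$. The choice $m=\lfloor(\lambda/eC')^{1/\gamma'}\rfloor$ bounds it by $Cb_le^{-m}$. If this choice gives $m=0$, the same bound follows from $|g_l|\le b_l$. Summation over $l$ completes the proof. \qed

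\section{Proof of Theorem~\ref{th:multi}}\label{app:multi}

Define
\begin{equation}
y(\tau+it)=\Im\varphi^{-1}(\tau+it)=\arctan\frac{\sinh(\pi t/\beta)}{\sin(\pi\tau/\beta)} .
\end{equation}
Passing to the complement of $J$ changes the sign of $y(z_J)$, so $y_*=\max_Jy(z_J)$.

\emph{Construction of the curve.} Let $\kappa(u)=\varphi'(u+iy_*)$. Then $\Re\kappa>0$ and $\int du\,\kappa=\beta$. We claim that there are functions $m_j(u)\ge0$ with $\sum_jm_j=1$ and
\begin{equation}\label{eq:split}
\int du\,m_j(u)\,\kappa(u)=z_j,\qquad j=0,\dots,l .
\end{equation}
The following separation argument is the one behind Blackwell's comparison of dichotomies~\cite{Blackwell}.

The tuples that can appear on the left-hand side of Eq.~(\ref{eq:split}) form a convex set, which is compact by weak-$*$ compactness. For real-linear functionals $\ell_j$ on $\mathbb C$, its support function is $\int du\,\ell(\kappa(u))$ with $\ell=\max_j\ell_j$. It therefore suffices to show that
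\begin{equation}\label{eq:convex}
\sum_j\ell(z_j)\le\int du\,\ell(\kappa(u)).
\end{equation}
For $\tau>0$, the ratio $\ell(\tau+it)/\tau$ is a convex, piecewise linear function of $t/\tau$. Thus $\ell$ is a linear function plus a nonnegative combination of functions $(t-r\tau)_+$ with real $r$. Linear functions give equality in Eq.~(\ref{eq:convex}).

For $(t-r\tau)_+$, the left-hand side equals $t_J-r\tau_J$, with $J=\{j:t_j>r\tau_j\}$. The inequality is immediate if $J$ is empty or contains all indices. Otherwise, choose $u_0$ with $\Re\varphi(u_0+iy_*)=\tau_J$. Since $y$ increases with $t$ and $y(z_J)\le y_*$, we have $t_J\le\Im\varphi(u_0+iy_*)$. Therefore
\begin{equation}
t_J-r\tau_J\le\int_{-\infty}^{u_0}du\,(\Im\kappa-r\Re\kappa)\le\int_{-\infty}^\infty du\,(\Im\kappa-r\Re\kappa)_+ ,
\end{equation}
which proves the claim.

Now set $\zeta_j(x)=\int du\,m_j(u)\varphi'(x+u)$. These functions are holomorphic in $|\Im x|<\pi/2$, have positive real parts, and sum to $\beta$. They are real for real $x$, and $\zeta_j(iy_*)=z_j$. Only these properties are used below, and the explicit curves of Sec.~\ref{sec:dsf} share them.

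\emph{Upper bound.} The function $\mathcal F(\zeta(x))$ is holomorphic and bounded by one. For exact data, the residue theorem shows that the integral in Eq.~(\ref{eq:carleman}) equals $\mathcal F(z)$ plus the same integral along $\Im x=\pi/2$. The exponential has modulus $e^{-\lambda(\pi/2-y_*)}=\delta^\alpha$ on that line. On the real line, the data error is multiplied by $e^{\lambda y_*}=\delta^{\alpha-1}$. This proves Eq.~(\ref{eq:carleman}) with
\begin{equation}
C_\alpha=\int_{-\infty}^\infty\frac{dx}{2\pi}\Big[\frac1{|\sinh(x-iy_*)|}+\frac1{|\sinh(x+i\pi\alpha/2)|}\Big].
\end{equation}

\emph{Lower bound.} Set $\beta=1$, and choose $J$ with $y(z_J)=y_*$. In a two-level block, let $B_j=\sigma_x$ if exactly one of $j$ and $j+1$ (modulo $l+1$) belongs to $J$, and let $B_j=1$ otherwise. This block has $\mathcal F=\mathcal C_\omega(z_J)$. We form direct sums as in Appendix~\ref{app:opt}, now attaching a complex phase to $B_0$ in each block. In this way we realize $\mathcal F=\int d\mu\,\mathcal C_\omega(z_J)$, to arbitrary accuracy, for any complex $\mu$ with $\|\mu\|_1\le1$.

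In Eq.~(\ref{eq:mu}), take $\Psi(z)=z(1-z)(1+z)^{-4}e^{-\Lambda h(z)}$ with $\Lambda=\ln(1/\delta)$. On both boundary lines, $\|\Psi\|_2\le C$ and $\|\Psi'\|_2\le C\Lambda$. Thus $\|\mu\|_2\le C$ and $\|\omega\mu\|_2\le C\Lambda$. The Cauchy--Schwarz inequality with the weight $\Lambda+\omega^2/\Lambda$ gives $\|\mu\|_1\le C\sqrt\Lambda$.

We divide $\mu$ by $C\sqrt\Lambda$ and use Eq.~(\ref{eq:muC}). At all real arguments, $|\mathcal F|=o(\delta)$. At the target point, $\Re h(z_J)=\alpha$ and $\Re h(1-z_J)=2-\alpha>\alpha$, so $|\mathcal F(z)|\ge c\,\delta^\alpha/\sqrt\Lambda$ for small $\delta$. The systems with $B_0$ and $-B_0$ are both compatible with $\mathcal F_\delta=0$, which proves the bound. \qed

\end{document}
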